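\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage{paralist}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newenvironment{enumb}{\begin{compactenum}[(a)]}{\end{compactenum}}

\newcommand{\ef}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title[A recursion for counting Frobenius extensions]{A recursion for counting Frobenius extensions over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kl\"uners and M\"uller on the number of extensions of $\ef_q((t))$ with bounded discriminant and Galois group $C_p^\ell\rtimes C_d$, both in degree $pd$ and in degree $dp^\ell$. Multiplying Artin--Schreier generators by $t^{-p}$ yields a recursion for the counting function, from which the exponent and the period can be read off. No Dirichlet series is needed. The argument also gives a power saving error term, and it allows any Galois group of order prime to $p$ in place of $C_d$.
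\end{abstract}
\maketitle

\section{Introduction}

How fast does the number of field extensions with prescribed Galois group grow with the discriminant? Over number fields the expected answer is given by Malle's conjecture \cite{Mal1,Mal2}. In characteristic $p$ the question arises already over a local field, since wild ramification produces infinitely many extensions of the same degree.

Throughout, $F=\ef_q((t))$ has characteristic $p$, all extensions lie in a fixed separable closure, and $\disc(K/F)$ is the exponent of the discriminant. For a transitive group $G\le S_n$, the notation $\Gal(K/F)=G$ means that the Galois group of the normal closure, acting on the $F$-embeddings of $K$, is isomorphic to $G$ as a permutation group. For real $x$ we put
\[
Z_n(F,G;x):=\#\{K/F ~:~ \Gal(K/F)=G,\ \disc(K/F)\le x\}.
\]
Counting up to $F$-isomorphism would only divide $Z_n$ by a constant, the number of conjugates of a point stabiliser.

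Let $p\nmid d$, let $f_1,\ldots,f_r$ be the monic irreducible factors of $X^d-1$ over $\ef_p$, and let $\emptyset\ne I\subseteq\{1,\ldots,r\}$. Kl\"uners and M\"uller \cite{KM} consider the groups
\[
G_p(d,I):=M_I\rtimes C_d,\qquad M_I:=\ef_p[X]\Big/\Big(\prod_{i\in I}f_i\Big),\qquad \ell(I):=\dim_{\ef_p}M_I,
\]
where a generator of $C_d$ acts as $X$. Among them are all transitive subgroups of $\AGL_1(p)$. The group $G_p(d,I)$ acts regularly on $dp^{\ell(I)}$ points. It also acts faithfully on $pd$ points, namely on the cosets of a hyperplane of $M_I$ which contains no non-zero submodule. The main result of \cite{KM} gives the asymptotics of $Z_n$ for both actions. We prove it in the following form.

\begin{thm}\label{main}
Let $G$ be a finite group with a normal elementary abelian Sylow $p$-subgroup $A$ of order $p^\ell>1$ and index $d$, and assume that $G/A$ is a Galois group over $F$.
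\begin{enumerate}
\item If $G$ is given as a transitive subgroup of $S_{pd}$, then there is a $(p-1)pd$-periodic function $\beta$ such that, for $x\to\infty$,
\[
Z_{pd}(F,G;x)=\beta(x)q^{ax}+O(q^{bx}),\quad\text{where } a=\frac{\ell}{pd}\text{ and } b<a.
\]
\item If $G$ acts regularly, then there is a $(p^\ell-1)pd$-periodic function $\tilde\beta$ such that, for $x\to\infty$,
\[
Z_{dp^\ell}(F,G;x)=\tilde\beta(x)q^{\tilde ax}+O(q^{\tilde bx}),\quad\text{where }\tilde a=\frac{p-1}{pd}\,\frac{\ell}{p^\ell-1}\text{ and }\tilde b<\tilde a.
\]
\end{enumerate}
The functions $\beta$ and $\tilde\beta$ are bounded above and below by positive constants. In particular, $Z_{pd}(F,G;x)\sim\beta(x)q^{ax}$ and $Z_{dp^\ell}(F,G;x)\sim\tilde\beta(x)q^{\tilde ax}$.
\end{thm}

The unramified extension of degree $d$ has group $C_d$. Hence the theorem applies to $G=G_p(d,I)$ with $\ell=\ell(I)$, and its last sentence is then \cite[Theorem~1.1]{KM}. The proof gives $b=\frac{\ell-1}{pd}$ and $\tilde b=\frac{p-1}{pd}\frac{\ell-1}{p^\ell-p}$, where $\tilde b=0$ for $\ell=1$.

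The difficult part is (2), and the idea is as follows. Multiply the polar parts of the Artin--Schreier generators of an extension by $t^{-p}$, and fill the terms of small pole order which have become vacant. This can be done in $q^{(p-1)\ell}$ ways. All pole orders grow by the same amount, so the discriminant exponent grows by $(p^\ell-1)pd$, whatever their relative sizes are. The only extensions which escape this correspondence have a generator of small pole order, and by induction on $\ell$ there are few of them.

\subsection{History}
Abelian $p$-extensions of $F$ were counted by discriminant in Lagemann's thesis \cite{La}, and by conductor in \cite{KM20}. Potthast \cite{Po} treated elementary abelian $p$-groups over local and global function fields. For the groups $G_p(d,I)$, the asymptotics in (1), and those in (2) for $\#I=1$, are due to M\"uller \cite{Mu}. The general case was settled in \cite{KM}. For $\ell=1$ there are now exact formulas: Tavernier and Yasuda \cite{TY} count $C_p\rtimes C_m$-extensions by ramification jump, and Seguin \cite{Seg} counts $C_p\rtimes C_{p-1}$-extensions and dihedral extensions by discriminant. We know of no earlier proof for all $G_p(d,I)$ other than the one in \cite{KM}.

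That proof splits an Artin--Schreier generator into isotypic components and sorts them by conductor. It then decomposes a Dirichlet series according to permutations, compositions and residue classes, evaluates the pieces by a summation lemma from \cite{Po}, and compares their poles. Here these steps are replaced by Lemmas~\ref{exact} and~\ref{small} and a telescoping sum. We also need neither explicit generators of the tame Galois group nor the factorisation of $X^d-1$.

The framework is that of \cite{KM}: fix the tame subfield $L$ and work in the Galois module $L/\wp(L)$. The decomposition of this module into isomorphic blocks, which lies behind Proposition~\ref{shift}, is in \cite[Section~3]{KM} for cyclic $L/F$. Earlier versions of it are due to Dalawat \cite{Da1,Da2}. Counting homomorphisms instead of fields is a standard device, see for example \cite{Gu}. Section~\ref{sec:pd} is a condensed form of \cite[Section~4]{KM}, and the new argument is in Section~\ref{sec:galois}. Only textbook results are used without proof.

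\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls what is needed about tame extensions and Artin--Schreier theory. In Section~\ref{sec:groups} we construct the shift by $t^{-p}$ and express $Z_n$ through embeddings of modules. Parts (1) and (2) of Theorem~\ref{main} are proved in Sections~\ref{sec:pd} and~\ref{sec:galois}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Let $L/F$ be a Galois extension of degree $d$ prime to $p$, with group $H$, ramification index $e$ and constant field $k=\ef_{q^f}$, so that $d=ef$. A \emph{module} is an $\ef_p[H]$-module, its dimension is taken over $\ef_p$, and an \emph{embedding} is an injective module homomorphism. By Maschke's theorem every submodule has a complement. Implied constants never depend on the real variables $x$ and $y$.

\subsection{Tamely ramified extensions}

\begin{lem}\label{tame}\
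\begin{enumb}
\item We have $L=k((\pi))$ with $\pi^e\in k^\times t$. For given $d$ there are only finitely many fields $L$.
\item The spaces $V_i:=k\pi^{-i}$ are $H$-stable, and $V_{i+e}=t^{-1}V_i\cong V_i$.
\item Let $V:=V_0\oplus\cdots\oplus V_{e-1}$. Then $\#\Hom_H(U,V)=q^\ell$ for every module $U$ of dimension $\ell$.
\end{enumb}
\end{lem}
\begin{proof}
(a) Take any prime element $\pi_0$ of $L$ and write $t=\lambda u\pi_0^e$ with $\lambda\in k^\times$ and a one-unit $u$. By Hensel's lemma $u=w^e$ for some $w\in L$, and we put $\pi:=w\pi_0$. Then $L=F(k,\pi)$, and there are finitely many possibilities for $k$ and $\pi$.

(b) For $\sigma\in H$ we have $(\sigma\pi/\pi)^e\in k$. So $\sigma\pi/\pi$ is algebraic over $k$ and therefore lies in $k$. The second assertion holds since $H$ fixes $t$.

(c) Multiplication gives an $H$-isomorphism $V\otimes_{\ef_q}F\cong L$. Hence the spaces $\Hom_H(U,V)\subseteq V^\ell$ and $\Hom_H(U,L)\subseteq L^\ell$ are the solution spaces of the same linear system over $\ef_q$ and over $F$, and they have the same dimension over these fields. By the normal basis theorem $L\cong F[H]$. Taking the coefficient of $1\in H$ identifies $\Hom_H(U,F[H])$ with $\Hom_{\ef_p}(U,F)\cong F^\ell$.
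\end{proof}

\subsection{Artin--Schreier theory}

Let $\wp(z)=z^p-z$ and $J=J(L):=L/\wp(L)$. By \cite[Chapter~VI, Theorem~8.3]{Lang}, the map $U\mapsto L_U:=L(\wp^{-1}(U))$ is an inclusion preserving bijection from the finite subspaces of $J$ to the finite elementary abelian $p$-extensions of $L$, and the pairing
\begin{equation}\label{pairing}
\Gal(L_U/L)\times U\to\ef_p,\qquad (\tau,[\wp(\theta)])\mapsto\tau\theta-\theta,
\end{equation}
is perfect. Let $J_0$ be the image of $k$ in $J$. We have the usual decomposition
\begin{equation}\label{reps}
J=J_0\oplus R,\qquad R:=\bigoplus_{i>0,\ p\nmid i}V_i .
\end{equation}
Indeed, $k+R$ maps onto $J$ because $\pi k[[\pi]]\subseteq\wp(L)$ and $\lambda^p\pi^{-pi}\equiv\lambda\pi^{-i}$ modulo $\wp(L)$. A pole of an element of $\wp(L)$ has order divisible by $p$, so $R$ embeds into $J$ and meets $J_0$ trivially. By Lemma~\ref{tame}(b), both summands in \eqref{reps} are modules.

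\begin{dfn}
For $\alpha\in J_0$ put $c(\alpha):=0$. For $\alpha\in J\setminus J_0$ put $c(\alpha):=f\cdot(i+1)$, where $i$ is the pole order of the component of $\alpha$ in $R$. For real $y\ge0$ let
\[
J_y:=\{\alpha\in J ~:~ c(\alpha)\le y\}.
\]
\end{dfn}

Each $J_y$ is a finite submodule of $J$, and for $y=0$ the two definitions agree. The character attached to $\alpha$ by \eqref{pairing} has conductor exponent $c(\alpha)/f$, see \cite[Chapter~IV, \S2, Exercise~5]{Se}. The discriminant exponent of an abelian extension is the sum of the conductor exponents of its characters \cite[Chapter~VI, \S3]{Se}. Moreover, $\disc(K/F)=[K:L]\disc(L/F)+f\disc(K/L)$ for $K\supseteq L$ by \cite[Chapter~III, \S4]{Se}. For every finite subspace $U\le J$ this gives
\begin{equation}\label{disc}
\disc(L_U/F)=\#U\cdot\disc(L/F)+\sum_{\alpha\in U}c(\alpha).
\end{equation}

\section{Galois Groups and Discriminants}\label{sec:groups}

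We begin with the shift. Using \eqref{reps}, let $S\colon J\to J$ be the identity on $J_0$ and multiplication by $t^{-p}$ on $R$. It maps $V_i$ onto $V_{i+ep}$ for $i>0$ prime to $p$, and it is an embedding since $H$ fixes $t$. The pole orders which it misses make up the module
\[
W:=\bigoplus_{0<i<ep,\ p\nmid i}V_i .
\]

\begin{pro}\label{shift}\
\begin{enumb}
\item We have $J=W\oplus S(J)$. For $w\in W$ and $\alpha\in J$,
\[
c(w+S\alpha)=c(\alpha)+pd\ \text{ if }c(\alpha)>0,\qquad c(w+S\alpha)\le pd\ \text{ if }c(\alpha)=0.
\]
\item If $U$ is a module of dimension $\ell$, then $\#\Hom_H(U,W)=q^{(p-1)\ell}$.
\item Every finite module embeds into $R$.
\end{enumb}
\end{pro}
\begin{proof}
(a) We have $R=W\oplus t^{-p}R$. Multiplication by $t^{-p}$ raises pole orders by $ep$, all pole orders in $W$ are less than $ep$, and $f\cdot ep=pd$.

(b) As $p\nmid e$, every residue class modulo $e$ contains exactly $p-1$ of the indices in the definition of $W$. So $W\cong V^{p-1}$ by Lemma~\ref{tame}(b), and Lemma~\ref{tame}(c) applies.

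(c) By (b), every simple module embeds into $W$. A finite module is a direct sum of simple ones, and $R=\bigoplus_{j\ge0}t^{-pj}W$.
\end{proof}

Next we pass from fields to embeddings. By a \emph{pair} $(U,U_0)$ we mean a finite module $U$ together with a subspace $U_0$ which generates $U$ as a module. Let $U^*$ be the dual module, and let $G(U,U_0)$ be the group $U^*\rtimes H$ acting on the cosets of the annihilator $U_0^\perp\le U^*$. This action has degree $d\cdot\#U_0$, and it is faithful because $U_0$ generates $U$.

\begin{pro}\label{param}
Let $G\le S_n$ be as in Theorem~\ref{main}, where $n=pd$ or $n=dp^\ell$. Then $Z_n(F,G;x)$ equals
\begin{equation}\label{sum}
\sum_{L}\sum_{(U,U_0)}\frac{1}{\#\Aut(U,U_0)}\,
\#\Big\{\varphi\colon U\hookrightarrow J(L) ~:~ \sum_{u\in U_0}c(\varphi u)\le x-\frac nd\disc(L/F)\Big\}.
\end{equation}
Here $L$ runs through the Galois extensions of $F$ of degree $d$, and $(U,U_0)$ through the isomorphism classes of pairs for $H=\Gal(L/F)$ with $G(U,U_0)\cong G$ as permutation groups. The double sum is finite and non-empty, and in each term $\dim U=\ell$ and $\#U_0=n/d$.
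\end{pro}
\begin{proof}
Let $U_0\le J(L)$ be a finite subspace and $U$ the module generated by it. The conjugates of $L_{U_0}$ over $F$ are the fields $L_{\sigma U_0}$ with $\sigma\in H$, so its normal closure is $L_U$. For $s\in\Gal(L_U/F)$ and $\tau,\theta$ as in \eqref{pairing} we have $(s\tau s^{-1})(s\theta)-s\theta=\tau\theta-\theta$. Hence \eqref{pairing} identifies $\Gal(L_U/L)$ with the module $U^*$, and $\Gal(L_U/L_{U_0})$ with $U_0^\perp$. A normal subgroup whose order is coprime to its index has a complement (Schur--Zassenhaus, \cite[Hauptsatz~I.18.1]{Hu}). Therefore $\Gal(L_{U_0}/F)=G(U,U_0)$.

Conversely, let $\Gal(K/F)=G$. A point stabiliser $T\le G$ has order $dp^\ell/n$, which is a power of $p$, so $T\le A$. Moreover, $A$ is the only subgroup of index $d$. Thus $K$ has exactly one subfield $L$ of degree $d$ over $F$. This field is Galois over $F$, and $K/L$ is elementary abelian with group $A/T$. So $K=L_{U_0}$ for a unique $L$ and a unique $U_0\le J(L)$.

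A subspace of $J(L)$ whose pair is isomorphic to a given pair $(U,U_0)$ is the image of $U_0$ under exactly $\#\Aut(U,U_0)$ embeddings of $U$. Together with \eqref{disc} this proves the formula.

Comparing orders and degrees gives $\dim U=\ell$ and $\#U_0=n/d$, so the sum is finite by Lemma~\ref{tame}(a). To find a term, choose $L$ with $H\cong G/A$, write $G=A\rtimes H$, and take $(U,U_0)=(A^*,T^\perp)$. Here $T^\perp$ generates $A^*$ because the conjugates of $T$ intersect trivially.
\end{proof}

It remains to estimate a single term of \eqref{sum}, so from now on $L$ is fixed. We call a function \emph{bounded and positive} if its values lie between two positive constants.

\section{\texorpdfstring{Counting over $pd$ Points}{Counting over pd Points}}\label{sec:pd}

\begin{lem}\label{conductor}
Let $U$ be a module of dimension $\ell\ge1$. There is a bounded and positive $pd$-periodic function $\gamma_U$ such that, for $y\ge0$, the number of embeddings $U\hookrightarrow J_y$ is
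\[
\gamma_U(y)\,q^{(p-1)\ell y/(pd)}+O\big(q^{(p-1)(\ell-1)y/(pd)}\big).
\]
\end{lem}
\begin{proof}
Let $h_U(y):=\#\Hom_H(U,J_y)$. Proposition~\ref{shift}(a) gives $J_{y+pd}=W\oplus S(J_y)$, so by Proposition~\ref{shift}(b)
\[
h_U(y+pd)=q^{(p-1)\ell}h_U(y).
\]
Hence $\gamma_U(y):=h_U(y)q^{-(p-1)\ell y/(pd)}$ is $pd$-periodic. It is bounded and positive since $1\le h_U(y)\le h_U(pd)$ on $[0,pd]$. A homomorphism which is not injective factors through one of the finitely many quotients $U/U'$ with $U'\ne0$. These have dimension at most $\ell-1$, so the same argument bounds $h_{U/U'}(y)$ by the stated error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
In each term of \eqref{sum}, $U_0=\ef_pu_0$ is a line, so that $\sum_{u\in U_0}c(\varphi u)=(p-1)c(\varphi u_0)$. Since $u_0$ generates $U$, the condition on $\varphi$ says for large $x$ that
\[
\varphi(U)\subseteq J_y,\qquad\text{where } y=\frac{x-p\disc(L/F)}{p-1}.
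\]
Insert this value of $y$ into Lemma~\ref{conductor} and add up the finitely many terms. The period $pd$ in $y$ becomes the period $(p-1)pd$ in $x$, and the exponents become $a=\ell/(pd)$ and $b=(\ell-1)/(pd)$.
\end{proof}

\section{\texorpdfstring{Counting over $p^{\ell}d$ Points}{Counting over p\textasciicircum l d Points}}\label{sec:galois}

For the regular action we have $U_0=U$ in \eqref{sum}. For a finite module $U$ and $\varphi\in\Hom_H(U,J)$ we therefore define
\[
D(\varphi):=\sum_{u\in U}c(\varphi u),\qquad N_U(x):=\#\{\varphi\colon U\hookrightarrow J ~:~ D(\varphi)\le x\}.
\]
This number is finite, because $D(\varphi)\le x$ forces $\varphi(U)\subseteq J_x$. Put
\[
a_0:=0,\qquad a_j:=\frac{p-1}{pd}\,\frac{j}{p^j-1}\quad(j\ge1).
\]
For $j\ge1$ we have $j<jp^j/(p^j-1)\le j+1$. So the sequence $(p^ja_j)_{j\ge0}$ is strictly increasing, which means that
\begin{equation}\label{gap}
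\frac{a_j}{p^{\ell-j}}\le\frac{a_{\ell-1}}{p}<a_\ell\qquad\text{for }0\le j<\ell.
\end{equation}

\begin{thm}\label{fixedL}
Let $U$ be a module of dimension $\ell\ge1$. There is a bounded and positive $(p^\ell-1)pd$-periodic function $\tilde\gamma_U$ such that, for $x\ge0$,
\[
N_U(x)=\tilde\gamma_U(x)\,q^{a_\ell x}+O\big(q^{a_{\ell-1}x/p}\big).
\]
\end{thm}

By Proposition~\ref{param}, $Z_{dp^\ell}(F,G;x)$ is a finite non-empty sum of positive multiples of functions $N_U(x-p^\ell\disc(L/F))$ with $\dim U=\ell$. So Theorem~\ref{fixedL} implies Theorem~\ref{main}(2), with $\tilde a=a_\ell$ and $\tilde b=a_{\ell-1}/p$.

For the proof we write
\[
P:=(p^\ell-1)pd,\qquad Q:=q^{(p-1)\ell}=q^{a_\ell P},
\]
and for $y\ge0$ we set
\[
N_U(x;y):=\#\{\varphi\in\Hom_H(U,J) ~:~ D(\varphi)\le x,\ c(\varphi u)>y\text{ for all }u\ne0\}.
\]
The maps counted here are injective, so
\begin{equation}\label{sandwich}
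N_U(x;pd)\le N_U(x;0)\le N_U(x).
\end{equation}
The first lemma is an exact relation between the two smaller numbers in \eqref{sandwich}. The second one shows that all three are close together.

\begin{lem}\label{exact}
We have $N_U(x+P;pd)=Q\cdot N_U(x;0)$.
\end{lem}
\begin{proof}
By Proposition~\ref{shift}(a), every homomorphism $U\to J$ is uniquely of the form $\psi+S\varphi$ with $\psi\in\Hom_H(U,W)$ and $\varphi\in\Hom_H(U,J)$. Furthermore, $c(\psi u+S\varphi u)>pd$ holds if and only if $c(\varphi u)>0$. If this is the case for all $p^\ell-1$ elements $u\ne0$, then $D(\psi+S\varphi)=D(\varphi)+P$. By Proposition~\ref{shift}(b) there are $Q$ choices for $\psi$.
\end{proof}

\begin{lem}\label{small}
We have
\[
N_U(x)-N_U(x;pd)\le\sum_{\substack{U=U'\oplus U''\\ U'\ne0}}\#\Hom_H(U',J_{pd})\cdot N_{U''}\Big(\frac{x}{\#U'}\Big),
\]
where the sum runs over decompositions into submodules.
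\end{lem}
\begin{proof}
Let $\varphi$ be an embedding counted on the left. Then $U':=\varphi^{-1}(J_{pd})$ is a non-zero submodule. Choose a complement $U''$. For $u'\in U'$ and $0\ne u''\in U''$ we have $c(\varphi u')\le pd<c(\varphi u'')$, and hence $c(\varphi(u'+u''))=c(\varphi u'')$. Summing over these $u'$ and $u''$ gives
\[
\#U'\cdot D(\varphi|_{U''})\le D(\varphi)\le x.
\]
The claim follows, since $\varphi$ is determined by its restrictions to $U'$ and $U''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixedL}]
We use induction on $\ell$ and put $\tilde b:=a_{\ell-1}/p$. A module $U''$ of dimension $j<\ell$ satisfies $N_{U''}(x)=O(q^{a_jx})$ for $x\ge0$. For $j=0$ this holds because $N_{U''}(x)=1$, and otherwise it follows from the induction hypothesis. In Lemma~\ref{small} such a module occurs with $\#U'=p^{\ell-j}$. So by \eqref{gap} the three numbers in \eqref{sandwich} differ by $O(q^{\tilde bx})$, and Lemma~\ref{exact} becomes the recursion
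\[
N_U(x+P)=Q\cdot N_U(x)+O(q^{\tilde bx})\qquad(x\ge0).
\]
For $g(x):=N_U(x)q^{-a_\ell x}$ and $\delta:=a_\ell-\tilde b>0$ it reads
\[
g(x+P)-g(x)=O(q^{-\delta x}).
\]
We sum this estimate over $x,x+P,x+2P,\ldots$. It follows that the limit
\[
\tilde\gamma_U(x):=\lim_{m\to\infty}g(x+mP)
\]
over integers $m$ exists, and that $g(x)=\tilde\gamma_U(x)+O(q^{-\delta x})$. This is the asserted formula. The function $\tilde\gamma_U$ is $P$-periodic by construction, and it is bounded above because $g$ is bounded on $[0,P]$.

For the lower bound, Proposition~\ref{shift}(c) provides an embedding $U\hookrightarrow R$, so $N_U(x_0;0)\ge1$ for some $x_0$. By Lemma~\ref{exact} and \eqref{sandwich} we have $N_U(x+P;0)\ge Q\cdot N_U(x;0)$. Hence, for $x\ge x_0$,
\[
N_U(x)\ge Q^{\lfloor(x-x_0)/P\rfloor}\ge q^{a_\ell(x-x_0-P)},
\]
and therefore $\tilde\gamma_U\ge q^{-a_\ell(x_0+P)}>0$ everywhere.
\end{proof}

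This completes the proof of Theorem~\ref{main}.

\begin{rem}\
\begin{enumb}
\item Every $L$ with $\Gal(L/F)\cong G/A$ occurs in \eqref{sum}, and each term was estimated separately. So Theorem~\ref{main} remains true if one counts only the fields containing a given such $L$, as is also done in \cite{KM}.
\item The exponents $a_j/p^{\ell-j}$ with $j\ge1$ appear in \cite[Section~5]{KM} as the real parts of the possible poles of the Dirichlet series, and \eqref{gap} corresponds to the comparison of these poles.
\end{enumb}
\end{rem}

\end{document}
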